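\documentclass{amsart}
\usepackage{amsmath,amssymb,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\cum}{cum}

\begin{document}

\title[One clean landmark is enough]{Spectral embedding at the statistical noise limit: one clean landmark is enough}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spectral embeddings of data in $\R^q$ tolerate noise of size $\sigma\ll q^{-1/4}$ per coordinate. Above this level, pairwise affinities no longer identify neighbors. For a manifold of large volume $V$, principal component analysis then needs about $V^2\sigma^4q$ samples. We show that a single noise-free point removes a factor $V$. For a connected manifold on a sphere, and more generally one of small halfspace depth, a polynomial-time algorithm recovers the pairwise distances and the Laplace--Beltrami spectrum from order $V(1+\sigma^4q)\log n$ samples, provided $\sigma^2\log n$ is small. The noise may be colored, signal dependent and of unknown law. No estimator recovers all distances from fewer samples, even with order $V$ clean points. For an arbitrary connected manifold of positive reach and halfspace depth $A/V$, the term $V\sigma^4q$ becomes $AV\sigma^4q$, and we prove a low-degree lower bound matching it up to logarithms. Without the clean point, low-degree polynomials need about $V^2\sigma^4q$ samples, and under colored noise statistical query algorithms need superpolynomial resources.
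\end{abstract}

\maketitle

\section{Introduction}

Spectral embedding describes a point cloud through the eigenvectors of a graph Laplacian. When the points lie on a manifold, these approximate the eigenfunctions of the Laplace--Beltrami operator \cite{CL}. Real datasets are large and noisy, so one wants an algorithm that is both scalable and robust. Shen and Wu \cite{SW} analyzed Roseland, which addresses both needs by diffusing through a small landmark set. Their noise analysis covers data in $\R^q$ with noise level $\sigma=q^{-1/4-a}$ per coordinate, $a>0$. They suggest that clean landmarks, acquired with better equipment, should help. This paper determines how much they help and how many are needed.

The exponent $1/4$ has a simple origin. The inner product of two independent noise vectors has size $\sigma^2\sqrt q$. Once this exceeds the signal, comparing two data points says almost nothing about whether they are neighbors. The usual remedy is to apply principal component analysis (PCA) first. This works for a small manifold, but a large manifold may span many dimensions.

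For example, take a pulse of unit energy at an unknown position in a periodic window that is $V$ pulse widths long. The clean signals form a closed curve on the unit sphere, of bounded curvature and length about $V$. Their covariance has about $V$ eigenvalues of size $1/V$. PCA detects these only if $\sigma^2\sqrt{q/n}\lesssim1/V$, that is, $n\gtrsim V^2\sigma^4q$. If we knew which samples came from which unit arc, averaging would give usable templates as soon as $n\gtrsim V\sigma^4q$. But we need the templates to group the samples, and the groups to form the templates.

We show that one clean landmark breaks this circle. It selects the samples near it, PCA on those samples produces new landmarks nearby, and the process spreads over the manifold. The errors do not accumulate, and the same data can be reused in every step.

\subsection{Related work -- scalability}

Roseland and the Nystr\"om method use landmarks to reduce the cost of an embedding that could also be computed without them \cite{SW}. Here the landmark decides whether an efficient method is available at all. The closest precedent is the clustering of $V$ Gaussian components. Even, Giraud and Verzelen \cite{EGV1,EGV2} showed that, in our normalization and up to logarithms, its statistical threshold is $V\sigma^4q$ and its low-degree threshold is $V^2\sigma^4q$ when $\sigma^4q$ is large. With independent random centers, one clean point reveals one cluster and nothing about the others.

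That a seed can start a decoding wave which passes an algorithmic threshold is the principle of spatial coupling in coding theory \cite{KRU}. It has been used for low-rank estimation with an engineered coupling \cite{BDMKZ}. Related is the work of El Alaoui and Montanari \cite{EM}, where a small fraction of revealed labels closes the computational gap on amenable graphs. In our problem the coupling is the unknown manifold itself.

Exploring a manifold step by step is also not new. Aamari and Knop \cite{AK} propagate from a seed point using statistical queries to a distribution on the manifold, and Huang, Jiradilok and Mossel \cite{HJM} grow a net of clusters in a random geometric graph. Neither addresses the high dimensional noise regime studied here.

\subsection{Related work -- robustness}

Graph Laplacians under high dimensional noise were analyzed in \cite{EKW,SW}. Noise whose size varies from point to point can be corrected by doubly stochastic scaling \cite{LC} or by optimal assignment \cite{LKL}. These guarantees rely on the inner products between noise vectors being small, so they stop at $\sigma\approx q^{-1/4}$. Local averaging has been analyzed for $\sigma\sqrt q$ up to the order of the reach \cite{SWLAW}.

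Fefferman, Ivanov, Lassas and Narayanan fit a manifold under isotropic Gaussian noise after a global PCA. In \cite{FILN1} the admissible $\sigma$ in high ambient dimension decays like a power of the volume. In \cite{FILN2} it may be any constant, for exposed manifolds and with a sample size quasi-polynomial in the volume.

\subsection{Our contribution}

We introduce a depth parameter $A\in[1,V]$. It counts how many patches of unit size a halfspace must contain in order to contain a neighborhood of a given point. Manifolds on a sphere have $A=O(1)$, and every manifold satisfies the condition with $A=V$.

Theorems \ref{thm:dist} and \ref{thm:spec} show that one clean landmark gives the distances and the spectrum in polynomial time when
\[
n\gtrsim V(1+A\sigma^4q)\log n\qquad\text{and}\qquad A\sigma^2\log n\lesssim1 .
\]
No constant depends on $V$ or $q$. Three lower bounds, all for curves, complete the picture.
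\begin{itemize}
\item For $A=O(1)$, the conditions $n\gtrsim V\sigma^4q\log n$ and $\sigma^2\log n\lesssim1$ are necessary for any estimator of all distances, even with order $V$ clean landmarks (Theorem \ref{thm:info}).
\item Low-degree polynomials need about $V^2\sigma^4q$ samples without a landmark, and about $AV\sigma^4q$ with one (Theorem \ref{thm:ld}).
\item Under colored Gaussian noise, the cost of having no landmark is superpolynomial in the statistical query model (Theorem \ref{thm:sq}).
\end{itemize}
To our knowledge, this is the first polynomial-time method that recovers a manifold of growing volume at the statistical threshold when $\sigma\gg q^{-1/4}$. The last two bounds adapt the techniques of \cite{SchW,EGV2} and \cite{DKS,DKPZ} to connected manifolds.

In the scaling $q\asymp n$ of \cite{SW}, with $V=n^b$, $\sigma=n^{-a}$, $0<b<1$, $0<a<1/4$ and $A=O(1)$, the results read as follows.
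\begin{center}
\begin{tabular}{ll}
\toprule
$a>b/2$ & efficient recovery without a landmark\\
$b/4<a<b/2$ & efficient recovery with one landmark, low-degree hard without\\
$a<b/4$ & impossible, even with order $V$ landmarks\\
\bottomrule
\end{tabular}
\end{center}

\subsection{Organization of the paper}

Section \ref{sec:alg} describes the algorithm. Section \ref{sec:main} states its guarantees and Section \ref{sec:lower} the lower bounds. Section \ref{sec:disc} discusses what remains open. All proofs are in the appendices.

\section{Summary of the landmark propagation algorithm}\label{sec:alg}

We observe one clean point $x_0$ and $5n$ noisy points $y_i=x_i+\xi_i\in\R^q$, split into blocks $I_1,\dots,I_5$ of size $n$. The algorithm embeds the block $I_5$. It is given a resolution $h$ and the model parameters $d,\tau,\beta,\gamma,A,V$ of Section \ref{sec:model}. Put $k=n/V$ and
\[
r=\frac{\min(\gamma,\tau)}{1000},\quad \eta=\frac r{200},\quad K=\frac{16Ak}{\gamma},\quad \ell=\lceil c_0\eta^dk\rceil,\quad s=\Big\lfloor\frac{\eta^2\ell}6\Big\rfloor,
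\]
where $c_0\le1$ is the constant in Lemma \ref{lem:sample}.

For an index set $S$, let $\bar x_S$ and $\bar y_S$ be the clean and noisy averages. Let $X_S,Y_S,\Xi_S$ be the matrices with rows $x_i,y_i,\xi_i$, $i\in S$. Set $y_0=x_0$ and
\[
H_{ij}=\ip{y_i}{y_j}\ \ (i\ne j),\qquad H_{ii}=0\ \ (i\ne0),\qquad H_{00}=\|x_0\|^2 .
\]
Write $H(S,T)$ for the average of $H_{ij}$ over $S\times T$, and $H_P$ for the principal submatrix on $P$. A \emph{group} is a set of $\ell$ indices, all in $I_1$ or all in $I_2$.

\subsection{Growing a net from one landmark}

A \emph{round} starts from a set $S$, which is a group or $\{0\}$. Let $I$ be the block containing $S$, with $I=I_1$ for $S=\{0\}$. Let $I'$ be the other one of $I_1,I_2$.

\smallskip\noindent\textbf{Step 1: find a light halfspace.} For $t=0,1,\dots$ and $i\in I\cup I'$ put
\[
g_t(i)=\sum_{u<t}\big[H(S,\{i\})-H(P_u,\{i\})-H(S,S)+H(P_u,S)\big],
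\]
and let $P_t=\{i\in I: g_t(i)\ge-5\}$. Stop at the first $t$ with $|P_t|\le K$, and abort if there is no such $t\le64/\gamma^2$. Set $P=P_t$ and $P'=\{j\in I':g_t(j)\ge-2\}$.

\smallskip\noindent\textbf{Step 2: local PCA.} Let $B$ be the matrix with rows $\theta^{-1/2}u^\top$, where $(\theta,u)$ runs over the orthonormal eigenpairs of $H_P$ with $\theta\ge2s$. Set $\widehat L=BY_P$.

\smallskip\noindent\textbf{Step 3: propose groups.} For each $j\in P'$, look for $\ell$ indices $j'\in P'$ with $\|\widehat L(y_j-y_{j'})\|\le6\eta$. If they exist, propose them as a group $T_j$.

\smallskip
Proposals are examined one at a time. A proposal $T$ is \emph{accepted} if
\[
H(T,T)-2H(T,T')+H(T',T')\ge r^2/2
\]
for every previously accepted $T'$. We run one round from $\{0\}$ and one from each accepted group. Let $\mathcal T$ be the final set of accepted groups.

\subsection{Distances and embedding}

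Define $\widehat F(y)=(\ip{\bar y_T}{y})_{T\in\mathcal T}$. Call $i$ and $j$ \emph{close} if $\|\widehat F(y_i)-\widehat F(y_j)\|_\infty\le3h$. The landmark set $\mathcal Y$ is a maximal subset of $I_5$ in which no two indices are close. Let $\pi:I_5\to\mathcal Y$ send each index to a close landmark.

For $a\in\mathcal Y$, let $Z_a$ and $Z_a'$ be the averages of the $y_j$ with $j$ close to $a$, taken over $I_3$ and over $I_4$ respectively. The estimated distances are
\[
\hat d_{ab}=\max\{0,\ip{Z_a-Z_b}{Z'_a-Z'_b}\}^{1/2}.
\]
Put $\rho=\sqrt h$ and $n_a=|\pi^{-1}(a)|$, and write $a\sim b$ if $\hat d_{ab}<\rho$. With $\omega_d$ the volume of the unit ball of $\R^d$, define
\[
w_a=\frac{\omega_d\rho^d\,n_a}{\sum_{b\sim a}n_b},\qquad(\widehat\Delta u)(a)=\frac{2(d+2)}{\omega_d\rho^{d+2}}\sum_{b\sim a}w_b\big(u(b)-u(a)\big).
\]
Let $\hat\lambda_1\le\hat\lambda_2\le\cdots$ be the eigenvalues of $-\widehat\Delta$, with eigenvectors $\hat u_j$ orthonormal in $\ell^2(w)$. The embedding is $i\mapsto(\hat u_j(\pi(i)))_{j=2}^J$.

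\subsection{Relationship with Roseland}

As in Roseland, the embedded points are compared only through landmarks, and the final eigenproblem has the size of the landmark set. There are two differences. Our landmarks are averages, so they are much less noisy than the data. Also, the estimates never involve $\|y_i\|^2$, which fluctuates by $\sigma^2\sqrt q$. This is why neighborhoods are cut out by halfspaces and not by balls.

\section{Behavior of the algorithm under the manifold setup}\label{sec:main}

\subsection{Manifold model}\label{sec:model}

Fix $d\ge1$, $\tau,\gamma\in(0,1]$ and $\beta\ge1$. The letters $c,C$, and implied constants, depend only on these four numbers and may change from line to line.

\begin{assumption}[Manifold]\label{as:M}
$M$ is a compact connected smooth $d$-dimensional submanifold without boundary of the unit ball of $\R^q$, with reach at least $\tau$. The probability measure $\mu$ has a density $p_X$ on $M$ with $(\beta V)^{-1}\le p_X\le\beta/V$, where $V\ge1$.
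\end{assumption}

Thus $\vol(M)\asymp V$. The volume can be exponentially large in $q$.

\begin{assumption}[Depth]\label{as:depth}
Let $1\le A\le V$. For every $x\in M$ there is a unit vector $v_x$ with
\[
\mu\{x':\ip{v_x}{x'-x}\ge-\gamma\}\le A/V .
\]
\end{assumption}

This bounds Tukey's halfspace depth, with a margin. It always holds with $A=V$. If $M$ lies on the unit sphere, take $v_x=x$ and $\gamma=\tau^2/32$. The halfspace then meets $M$ inside a ball of radius $\tau/4$, so $A=O(1)$. The same argument covers the exposed manifolds of \cite{FILN2}.

The norm need not be constant. It is enough that every $x\in M$ has $\|x\|\ge2\gamma$ and $\mu\{x':\ip x{x'}\ge\|x\|^2/2\}\le A/V$.

A random vector $\xi$ is \emph{$\sigma$-sub-Gaussian} if $\E e^{\ip u\xi}\le e^{\sigma^2\|u\|^2/2}$ for all $u$.

\begin{assumption}[Noise]\label{as:noise}
The pairs $(x_i,\xi_i)$ are i.i.d., $x_i\sim\mu$, and $\xi_i$ is $\sigma$-sub-Gaussian given $x_i$. The landmark $x_0$ is an arbitrary fixed point of $M$.
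\end{assumption}

The algorithm does not know the law of the noise, its covariance, or $\sigma$.

\subsection{Distance recovery}

The effective noise level is
\[
\delta=\sigma\sqrt{\log n}+\sigma^2\sqrt{\frac{qV\log n}{n}} .
\]

\begin{theorem}[Distance recovery]\label{thm:dist}
There are $c,C>0$ with the following property. Suppose Assumptions \ref{as:M}--\ref{as:noise} hold, $n\ge3$, and
\begin{equation}\label{eq:cond}
A\delta^2\le c,\qquad C\delta+\Big(\frac{V\log n}{n}\Big)^{1/(2d+2)}\le h\le c .
\end{equation}
Then, with probability at least $1-n^{-2}$, the algorithm stops in time polynomial in $n$ and $q$, it selects $|\mathcal Y|=O(Vh^{-d})$ landmarks, and
\[
\max_{i,j\in I_5}\Big|\hat d_{\pi(i)\pi(j)}-\|x_i-x_j\|\Big|=O(h).
\]
If $A=V$, the output does not depend on $x_0$, so no clean landmark is needed.
\end{theorem}

The proof is in Appendix \ref{app:dist}. To cover all pairs among the $5n$ points, split the sample into ten parts and let each pair of parts play the role of $I_5$.

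\begin{remark}[Cost]\label{rem:cost}
If $A=O(1)$ and $\sqrt n\le V\le q$, computing $\pi$ and $\hat d$ takes $O(nqVh^{-d})$ operations. This is the cost of forming Roseland's affinity matrix with $Vh^{-d}$ landmarks.
\end{remark}

\begin{remark}[A nearly clean landmark]
The proof uses the landmark only through Lemma \ref{lem:noise}(iii) and its independence from the data. Suppose $\|x_0\|$ is known, as on a sphere. Then $y_0$ may carry independent $\bar\sigma$-sub-Gaussian noise with $\bar\sigma(1+\sigma\sqrt q)\sqrt{\log n}\le c$, since this changes each $H_{0i}$ by a small constant. So it suffices to measure one specimen $C(1+\sigma^4q\log n)$ times.
\end{remark}

\subsection{Idea of the analysis}

There are order $V$ rounds, and using fresh data in each would lose the factor $V$ that we want to gain. We therefore prove that one round succeeds \emph{simultaneously for every group} whose clean mean is near $M$. There are about $n^\ell$ groups. But a round fails only if $s\asymp\ell$ points are misplaced at once, and this is rare enough for a union bound.

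Errors do not accumulate because the old group only decides where to look. The accuracy of the new groups comes from the local PCA alone. That PCA sees about $An/V$ points spread over $A$ patches, so it needs $An/V\gtrsim A^2\sigma^4q$. This is the origin of the threshold $AV\sigma^4q$.

\subsection{Spectral convergence}

Let $0=\lambda_1<\lambda_2\le\cdots$ be the eigenvalues of $-\Delta$ on $M$, with eigenfunctions $\phi_j$ orthonormal in $L^2(\vol)$. The low eigenvalues of a large manifold can be tiny, so we bound relative errors.

\begin{theorem}[Spectral convergence]\label{thm:spec}
In the setting of Theorem \ref{thm:dist}, assume also $|\nabla\log p_X|\le\beta$. Put $\varepsilon_j=\sqrt h\,(1+\sqrt{\lambda_j})$. With probability at least $1-n^{-2}$,
\[
|\hat\lambda_j-\lambda_j|\le C\varepsilon_j\lambda_j\qquad\text{for all $j$ with }\lambda_j\le ch^{-1/2}.
\]
On the same event there is a partition $(\Omega_a)_{a\in\mathcal Y}$ of $M$, with $\Omega_a$ within distance $Ch$ of $x_a$, for which the following holds. Let $\widehat E_J$ be the span of the functions $\sum_a\hat u_j(a)1_{\Omega_a}$, $j\le J$. If $\lambda_J<\lambda_{J+1}\le ch^{-1/2}$, then
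\[
\frac1J\sum_{j\le J}\dist_{L^2}(\phi_j,\widehat E_J)^2\le C\varepsilon_{J+1}\frac{\lambda_{J+1}}{\lambda_{J+1}-\lambda_J}.
\]
\end{theorem}

The proof is in Appendix \ref{app:spec}. It combines Theorem \ref{thm:dist} with the discretization theorem of Burago, Ivanov and Kurylev \cite{BIK}. Neither simple eigenvalues nor a designed landmark density is required.

\section{Noise analysis: what cannot be improved}\label{sec:lower}

In this section a \emph{curve of depth $A$} is a pair $(M,\mu)$ satisfying Assumptions \ref{as:M} and \ref{as:depth} with $d=1$, $\gamma=1/4$ and suitable absolute constants $\tau,\beta$. The first result places no limit on computation.

\begin{theorem}[Statistical limit]\label{thm:info}
Let $V\ge80$ be an integer, and let $n\ge CV\log n$ with $n\ge3$, $q\ge C\log n$ and $\sigma^2q\ge C$. Let the noise be $\mathcal N(0,\sigma^2I)$. Consider any estimator $(\hat d_{ij})$ based on the $5n$ noisy points and on $\lfloor V/80\rfloor$ further clean samples from $\mu$. There is a curve of depth $8$ on which, with probability at least $1/4$,
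\[
\max_{i,j\in I_5}\big|\hat d_{ij}-\|x_i-x_j\|\big|\ge c\min(1,\delta).
\]
\end{theorem}

So for curves with $A=O(1)$, Theorem \ref{thm:dist} attains the minimax rate whenever $(V\log n/n)^{1/4}\le\delta\le c$. In that range, raising the number of clean landmarks from $1$ to $V/80$ gains only a constant factor.

Next we consider polynomial estimators. Polynomials of polylogarithmic degree are a standard model for spectral and other efficient methods \cite{SchW}. The curves below are random and parametrized by $\Gamma:\R/V\Z\to\R^q$, with speed of order one. The samples are $x_i=\Gamma(t_i)$, with $t_i$ independent and uniform. A \emph{local affinity} is any function $W=W(t_1,t_2)\in[0,1]$ that vanishes for $|t_1-t_2|\ge4$.

\begin{theorem}[Low-degree limit]\label{thm:ld}
Let the noise be $\mathcal N(0,\sigma^2I)$ and let $D\ge1$.

\textup{(a)} Let $V\ge20$ be an integer and $q\ge C\log V$. There is a random curve, of depth $8$ with probability at least $1-e^{-cq}$, with the following property. If
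\[
\theta:=\frac{CD^6}{\sigma^4q}\Big(1+\frac n{V^2}\Big)\le1,
\]
then every local affinity $W$ and every polynomial $Q$ of degree at most $D$ in the noisy data satisfy $\E(W-Q)^2\ge\Var W-\theta V^{-2}$.

\textup{(b)} Let $V$ be a multiple of $20$, $100\le A\le V/2$ and $q\ge4V$. There is a random curve, of depth $A$ with probability at least $1-e^{-cq}$, which is deterministic outside a fixed parameter arc $\mathcal J$ of length between $A/2$ and $A$. There is also side information $\mathcal G$, which includes $(t_i,y_i)$ for all $t_i\notin\mathcal J$ and reveals only $t_i\bmod 20$ about each $t_i\in\mathcal J$. If
\[
\theta:=\frac{CD^6}{\sigma^4q}\Big(1+\frac n{AV}\Big)\le1,
\]
then every $Q$ of degree at most $D$ with $\mathcal G$-measurable coefficients satisfies
\[
\E[(W-Q)^2\mid\mathcal G]\ge\Var(W\mid\mathcal G)-\theta A^{-2}
\]
on the event that $t_1,t_2\in\mathcal J$ and at most $10nA/V$ samples lie in $\mathcal J$.
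\end{theorem}

To read (a), take for $W$ the indicator of $|t_1-t_2|<4$. The constant guess has error $\Var W\asymp1/V$. Identifying the samples of just one unit arc would lower this by order $V^{-2}$. When $\theta\to0$, polynomials do not gain even that much, so they fall short of the first step of the propagation.

In (b), clean landmarks outside $\mathcal J$ carry no information, however many there are. So the factor $A$ in Theorem \ref{thm:dist} reflects an obstruction in the problem and is not an artifact of our analysis.

Finally we allow colored noise. A \emph{statistical query} of tolerance $\alpha$ submits a function $\varphi:\R^q\to[-1,1]$ and receives any number within $\alpha$ of $\E\varphi(y_1)$.

\begin{theorem}[Colored noise]\label{thm:sq}
Let $q$ be large, $V=q$ and $\sigma^{-2}=2\lceil\log^{3/2}q\rceil$. There is a family of curves of depth $12$ with $|\nabla\log p_X|\le\beta$, each with signal-independent Gaussian noise of covariance between $\sigma^2I/2$ and $\sigma^2I$, such that the following hold.

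\textup{(a)} With one clean landmark and $n=q^2$, the algorithm gives $\hat\lambda_2=(1+o(1))\lambda_2$ with probability $1-o(1)$, uniformly over the family.

\textup{(b)} Without a landmark, no algorithm making at most $\exp(q^{1/4})$ statistical queries of tolerance $q^{-c\log q/\log\log q}$ estimates $\lambda_2$ within a factor $3/2$ with probability $2/3$ on every member.
\end{theorem}

The three proofs are in Appendices \ref{app:info}--\ref{app:sq}.

\section{Discussion and conclusion}\label{sec:disc}

\subsection{The role of the landmark}

On a connected manifold of small depth, one accurate measurement takes an efficient algorithm to the statistical limit. Connectedness is used only to carry this information from one patch to the next. For a disconnected manifold the same proof needs one landmark in each component.

\subsection{What is not settled}

Theorems \ref{thm:ld} and \ref{thm:sq} concern two restricted models of computation. They are evidence of hardness for general polynomial-time algorithms, not proofs of it, and low-degree predictions do have exceptions \cite{JV}. Our lower bounds are proved for curves only.

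The condition $A\sigma^2\log n\le c$ may be unnecessary for white noise when $A$ is large. For $n\lesssim q$ it follows from the sample size condition up to a logarithm. We do not claim that the exponent $1/(2d+2)$ or the spectral rate $\sqrt h$ is optimal. The constants of the algorithm were chosen for the proof, and we report no numerical experiments.

\appendix

\section{Technical background for the proof}

An event is \emph{likely} if it has probability at least $1-Cn^{-4}$. Under \eqref{eq:cond} we have $kh^d\ge h^{-d-2}\log n$. So, by decreasing $c$ in \eqref{eq:cond}, we may assume that $kh^d/\log n$ and $n$ exceed any given constant. In particular $s\asymp\ell\asymp k$ and $2s\le\ell\le K$.

\subsection{Some facts on manifolds of positive reach}

A closed submanifold has reach at least $\tau$ if and only if
\begin{equation}\label{eq:federer}
\dist(x'-x,T_xM)\le\frac{\|x'-x\|^2}{2\tau}\qquad\text{for all }x,x'\in M
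\end{equation}
\cite[Theorem 4.18]{Fed}. In that case unit speed geodesics have acceleration at most $1/\tau$, the sectional curvatures are at most $2/\tau^2$ in absolute value, and the injectivity radius is at least $\pi\tau$ \cite[Proposition A.1]{AKCMRW}. Also $d_M(x,x')\le2\tau\arcsin(\|x-x'\|/2\tau)$ for $\|x-x'\|<2\tau$ \cite{BLW}. Hence, for $x,x'\in M$ with $\|x-x'\|\le\tau/4$ and for $\varrho\le\tau/4$,
\begin{equation}\label{eq:geom}
0\le d_M(x,x')-\|x-x'\|\le C\|x-x'\|^3,\qquad\mu(B(x,\varrho))\asymp\varrho^d/V .
\end{equation}
So a $\varrho$-separated subset of $M$ has $O(V\varrho^{-d})$ points.

Fix a maximal $\eta$-separated set $\mathcal N\subset M$. Fix also the Voronoi partition of $M$ by a maximal $h$-separated set. Its cells have diameter at most $2h$ and mass at least $ch^d/V$.

\begin{lemma}\label{lem:sample}
Under \eqref{eq:cond}, it is likely that in each block:
\begin{enumerate}
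\item[(i)] for all $x\in M$ and $h\le\varrho\le\tau/16$, the ball $B(x,\varrho)$ contains between $4c_0k\varrho^d$ and $Ck\varrho^d$ clean points, where $c_0=c_0(d,\tau,\beta)>0$;
\item[(ii)] for each $x\in\mathcal N$, the halfspace of Assumption \ref{as:depth} contains at most $2Ak$ clean points;
\item[(iii)] each cell $Q$ contains $(1+O(h))n\mu(Q)$ clean points.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) it suffices to treat dyadic radii, with centers in a net at a comparable scale. All three claims then concern polynomially many binomial variables, and follow from Chernoff's inequality and \eqref{eq:geom}. In (iii) the relative error is $O(\sqrt{\log n/(kh^d)})=O(h)$.
\end{proof}

In particular, every ball of radius $\eta$ centered on $M$ contains at least $2\ell$ clean points of each block.

\subsection{Uniform control of the noise}

Let $\zeta,\zeta'\in\R^N$ be independent and $\sigma$-sub-Gaussian, let $u$ be fixed, and let $t\ge1$. Each of the following holds with probability at least $1-4e^{-t}$:
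\begin{equation}\label{eq:sg}
|\ip u\zeta|\le C\sigma\|u\|\sqrt t,\qquad\|\zeta\|\le C\sigma\sqrt{N+t},\qquad|\ip\zeta{\zeta'}|\le C\sigma^2(\sqrt{Nt}+t).
\end{equation}
The second follows from the first by a net argument, and the third from the first two by conditioning \cite{Ver}.

\begin{lemma}\label{lem:noise}
Under \eqref{eq:cond}, the following is likely, for all $P\subset I_1\cup I_2$ with $|P|\le K$. Write $G_P=X_PX_P^\top$.
\begin{enumerate}
\item[(i)] $\|\Xi_P\|\le C\sigma(\sqrt q+\sqrt{K\log n})$, and $|\ip{\xi_i}{x_j}|\le C\sigma\sqrt{\log n}$ for all $i,j$, including $j=0$.
\item[(ii)] $\frac12G_P-sI\preceq H_P\preceq2G_P+sI$.
\item[(iii)] $|H(S,T)-\ip{\bar x_S}{\bar x_T}|\le r^2/16$ whenever each of $S,T$ is either $\{0\}$ or a subset of $I_1\cup I_2$ with at least $s$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition on the clean points. For a unit vector $u$, the vector $\Xi_P^\top u$ is $\sigma$-sub-Gaussian. There are $e^{O(K\log n)}$ ways to choose two sets of size at most $K$ and points in $1/4$-nets of the corresponding unit spheres. So \eqref{eq:sg} with $t=CK\log n$ gives the first bound in (i), as well as
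\[
\|\Xi_P\Pi_P\|\le C\sigma\sqrt{K\log n},\qquad\|\Xi_J\Xi_{P\setminus J}^\top\|\le C\sigma^2\big(\sqrt{qK\log n}+K\log n\big)
\]
for all $J\subset P$. Here $\Pi_P$ projects onto the span of $\{x_i:i\in P\}$. The second bound in (i) is \eqref{eq:sg} with $t=C\log n$.

The off-diagonal part of $\Xi_P\Xi_P^\top$ is four times the average, over $J\subset P$, of its $J\times(P\setminus J)$ block padded with zeros. So its norm is at most
\[
E:=C\big(1+\sigma^2K\log n+\sigma^2\sqrt{qK\log n}\big).
\]
The cross terms satisfy
\[
2|\ip{X_P^\top u}{\Xi_P^\top u}|\le\tfrac12u^\top G_Pu+2\|\Xi_P\Pi_P\|^2 .
\]
The diagonal entries $\|x_i\|^2+2\ip{x_i}{\xi_i}$ are bounded. After enlarging the constant in $E$, we get $|u^\top(H_P-G_P)u|\le\frac12u^\top G_Pu+E$. Since
\[
E/s\le C\big(1/k+A\delta^2+\sqrt A\,\delta\big)
\]
is as small as we wish, (ii) follows.

For (iii), averaging over subsets reduces to sets of size exactly $s$. If neither set is $\{0\}$, apply the bounds above to $P=S\cup T$. The error is at most $C\sigma\sqrt{\log n}+1/s+E/s$. If one of the sets is $\{0\}$, only the first term occurs.
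\end{proof}

\subsection{A family of curves}\label{app:curves}

Let $\psi(t)=\exp(-1/(4-t^2))$ for $|t|<2$, and $\psi(t)=0$ otherwise. For an integer $N\ge20$ define $f=f_N:\R/N\Z\to\R^N$ by
\[
f(t)_j=\frac{\psi(t-j)}{\big(\sum_l\psi(t-l)^2\big)^{1/2}},\qquad j\in\Z/N\Z .
\]
Here $t-j$, and below $|t-t'|$, are taken on the circle. The vector $f(t)$ has norm one and at most four nonzero entries. The vectors $f(t)$ and $f(t')$ have disjoint supports if $|t-t'|\ge4$.

Since $(\log\psi)''<0$, the ratio of two consecutive positive entries has nonzero derivative. So $f$ is an injective immersion. By periodicity and compactness, $\Gamma=f$ satisfies
\begin{equation}\label{eq:curve}
\|\Gamma(t)-\Gamma(t')\|\ge c\min(|t-t'|,1),\qquad\|\Gamma'\|+\|\Gamma''\|\le C,
\end{equation}
with absolute constants. Any closed curve in the unit ball satisfying \eqref{eq:curve} has reach bounded below. Indeed, the left side of \eqref{eq:federer} is at most $C\min(|t-t'|^2,1)$.

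Call a matrix $U$ with $q$ rows \emph{Gaussian} if its entries are independent $\mathcal N(0,1/(4q))$. Call it \emph{regular} if all entries of $4U^\top U-I$ are at most $1/1000$ in absolute value. A Gaussian $q\times N$ matrix with $q\ge C\log N$ is regular with probability at least $1-e^{-cq}$.

If $U$ is regular, then $2U$ changes the norms of $8$-sparse vectors by less than one percent. So $\Gamma=Uf$ lies in the unit ball and satisfies \eqref{eq:curve}. With $v=\Gamma(t)/\|\Gamma(t)\|$ we have $\ip v{\Gamma(t')-\Gamma(t)}<-1/4$ for $|t-t'|\ge4$. Thus, for $t$ uniform, $Uf_V$ is a curve of depth $8$.

\section{Proof of Theorem \ref{thm:dist} -- distance recovery}\label{app:dist}

\subsection{One round}

Call $S$ \emph{valid} if it is $\{0\}$ or a group, and $\dist(\bar x_S,M)\le33\eta$.

\begin{lemma}\label{lem:round}
It is likely that, for every valid $S$, the round from $S$ does not abort, $|P'|\le CK$, and:
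\begin{enumerate}
\item[(a)] every proposed group is valid;
\item[(b)] for each $x\in M$ with $\|x-\bar x_S\|\le2r$, some proposed $T$ has $\|\bar x_T-x\|\le22\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work on the events of Lemmas \ref{lem:sample} and \ref{lem:noise}, and on one more likely event defined in Part 3.

\smallskip\noindent\textbf{Part 1: the halfspace.} This is the perceptron argument \cite{Nov}. Put $v_t=\sum_{u<t}(\bar x_S-\bar x_{P_u})$. Each $P_u$ in this sum has more than $K$ elements. By Lemma \ref{lem:noise}(iii), for $t\le64/\gamma^2$ the error
\[
e_t(i)=g_t(i)-\ip{v_t}{x_i-\bar x_S}
\]
has average at most $tr^2/4<1$ in absolute value over every set of at least $s$ indices.

Choose $x\in\mathcal N$ within $34\eta\le\gamma/8$ of $\bar x_S$, and suppose $|P_t|>K$. By Lemma \ref{lem:sample}(ii), at most a fraction $\gamma/8$ of $P_t$ lies in the halfspace of $x$. Therefore
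\[
\ip{v_x}{\bar x_S-\bar x_{P_t}}\ge\gamma\Big(1-\frac\gamma8\Big)-2\cdot\frac\gamma8-\frac\gamma8\ge\frac\gamma2 .
\]
Averaging $g_t\ge-5$ over $P_t$ gives $\ip{v_t}{\bar x_S-\bar x_{P_t}}\le6$, so $\|v_{t+1}\|^2\le\|v_t\|^2+16$. By induction, every index $t$ that is reached satisfies $\gamma t/2\le\|v_t\|\le4\sqrt t$. Hence the loop stops at some $t\le64/\gamma^2$, with $\|v_t\|\le32/\gamma$.

Call $i\in I\cup I'$ \emph{exceptional} if $|e_t(i)|>1$ for this final $t$. There are fewer than $s$ such indices of each sign. Moving a point by at most $\gamma/32$ changes its inner product with $v_t$ by at most $1$. This has two consequences.
\begin{enumerate}
\item[(P1)] A non-exceptional $j\in I'$ with $\|x_j-\bar x_S\|\le\gamma/32$ belongs to $P'$.
\item[(P2)] If $j\in P'$ is non-exceptional, at least $\ell$ indices $i\in P$ have $\|x_i-x_j\|\le\eta$.
\end{enumerate}
For (P2), note that $\ip{v_t}{x_j-\bar x_S}\ge-3$. So $g_t(i)\ge-5$ for every non-exceptional $i\in I$ with $\|x_i-x_j\|\le\eta$, and there are at least $2\ell-2s$ of these.

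By (P2), a $3\eta$-separated set of non-exceptional points of $P'$ has at most $K/\ell$ elements. Lemma \ref{lem:sample}(i) then gives $|P'|\le CK$.

\smallskip\noindent\textbf{Part 2: the clean chart.} Put $L=BX_P$. We have $BH_PB^\top=I$ and $\|B\|^2\le1/(2s)$. Lemma \ref{lem:noise}(ii) gives
\[
\tfrac14I\preceq LL^\top\preceq3I .
\]
Since $\|L\|_F^2\le K/(2s)$, the matrix $L$ has at most $2K/s\le CA$ rows.

Let $j\in P'$ be non-exceptional, and let $w$ be the uniform probability vector on $\ell$ indices from (P2). Write $w=w_1+w_2$, where $w_1$ lies in the span of the retained eigenvectors and $w_2$ in the span of the others. Then $X_P^\top w_1$ lies in the row space of $L$, and
\[
\|X_P^\top w_2\|^2\le2w_2^\top(H_P+sI)w_2\le6s/\ell\le\eta^2 .
\]
So $x_j$ is within $2\eta$ of the row space of $L$. For non-exceptional $j,j'\in P'$ we obtain
\begin{equation}\label{eq:chart}
\tfrac12\|x_j-x_{j'}\|-2\eta\le\|L(x_j-x_{j'})\|\le2\|x_j-x_{j'}\| .
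\end{equation}

\smallskip\noindent\textbf{Part 3: the noisy chart.} Call $j\in I'$ \emph{unstable} if $\|\widehat Ly_j-Lx_j\|>\eta$. We show that it is likely that, for every $S$ whose round does not abort, fewer than $s$ indices are unstable.

Condition on all clean points and on the noise in $I$. Assume those bounds of Lemma \ref{lem:noise}(i),(ii) that involve only this noise. For each $S$ attached to $I$, the objects $P,B,\widehat L$ are now fixed, while the $\xi_j$, $j\in I'$, are still independent and $\sigma$-sub-Gaussian. We have
\[
\widehat Ly_j-Lx_j=B\Xi_Px_j+\widehat L\xi_j .
\]
The first term has norm at most $C\sigma\sqrt{K\log n/s}\le C\sqrt A\,\delta\le\eta/2$. For the second,
\[
\|\widehat L\|\le2+\|\Xi_P\|/\sqrt s\le C\big(1+\sigma\sqrt{q/k}\big),
\]
so $\sigma\|\widehat L\|\sqrt{\log n}\le C\delta$. The vector $\widehat L\xi_j$ is $\sigma\|\widehat L\|$-sub-Gaussian in dimension at most $CA$. Since $\ell/s$ is bounded, \eqref{eq:sg} gives $\|\widehat L\xi_j\|\le C\sqrt A\,\delta\le\eta/2$ except with probability $n^{-\ell/s-10}$.

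By independence, the probability that some $s$ indices are unstable is at most $n^s\,n^{-\ell-10s}$. There are at most $n^\ell+1$ choices of $S$ for each of the two blocks, so the claim follows.

\smallskip\noindent\textbf{Part 4: the proposals.} Call $j\in I'$ \emph{good} if it is neither exceptional nor unstable. Fewer than $3s\le\eta^2\ell/2$ indices are not good. By \eqref{eq:chart}, good $j,j'\in P'$ satisfy
\begin{equation}\label{eq:noisychart}
\tfrac12\|x_j-x_{j'}\|-4\eta\le\|\widehat L(y_j-y_{j'})\|\le2\|x_j-x_{j'}\|+2\eta .
\end{equation}
So any two good members of a proposed group are within $32\eta$ of each other. The other members move the mean by at most $\eta^2$. This proves (a).

For (b), the ball $B(x,\eta)$ contains at least $\ell$ good points of $I'$. They lie in $P'$ by (P1). Let $j$ be one of them. By \eqref{eq:noisychart}, the group $T_j$ is proposed, and its good members are within $20\eta$ of $x_j$. Hence $\|\bar x_{T_j}-x\|\le21\eta+\eta^2$.
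\end{proof}

\subsection{The net covers the manifold}

By Lemma \ref{lem:round}(a) and induction, every accepted group is valid. By Lemma \ref{lem:noise}(iii), the acceptance statistic is within $r^2/4$ of $\|\bar x_T-\bar x_{T'}\|^2$. So accepted means are $r/2$-separated, and their nearest points on $M$ are $r/6$-separated. It follows that $|\mathcal T|\le CV$ and the process stops.

The mean of a rejected proposal is within $\sqrt3r/2$ of an accepted mean, and $\sqrt3r/2+22\eta\le r$. Let
\[
\Omega=\{x\in M:\|x-\bar x_T\|\le r\text{ for some }T\in\mathcal T\}.
\]
By Lemma \ref{lem:round}(b), $\Omega$ contains $x_0$ and every point of $M$ within $2r$ of an accepted mean. So $\Omega$ is nonempty, closed and open in $M$. As $M$ is connected, $\Omega=M$.

If $A=V$, then $K\ge n$. Step 1 stops at $t=0$ with $g_0=0$, and $x_0$ is never read.

\subsection{The features}

Put $F(x)=(\ip{\bar x_T}x)_{T\in\mathcal T}$. We claim that
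\begin{equation}\label{eq:bilip}
r\|x-x'\|\le\|F(x)-F(x')\|_\infty\le\|x-x'\|\qquad(x,x'\in M).
\end{equation}
The upper bound is clear. For the lower bound, let $v=(x'-x)/\|x'-x\|$. We first find $x''\in M$ with $\ip{x''-x}v\ge4r$. If $\|x'-x\|\ge4r$, take $x''=x'$. Otherwise the tangential part of $v$ at $x$ has norm at least $0.99$, by \eqref{eq:federer}. Following the geodesic in that direction for length $5r$ gives
\[
\ip{x''-x}v\ge4.95r-25r^2/(2\tau)\ge4r .
\]
Choose accepted means $\bar x_T$ and $\bar x_{T'}$ within $r$ of $x''$ and $x$. Then $\ip{\bar x_T-\bar x_{T'}}v\ge2r$, so one of the two inner products has absolute value at least $r$. This proves \eqref{eq:bilip}.

For $i\in I_3\cup I_4\cup I_5$, write
\[
\ip{\bar y_T}{y_i}-\ip{\bar x_T}{x_i}=\ip{\bar y_T-\bar x_T}{x_i}+\ip{\bar y_T}{\xi_i}.
\]
By Lemma \ref{lem:noise}(i), the first term is $O(\sigma\sqrt{\log n})$ and $\|\bar y_T\|\le C(1+\sigma\sqrt{q/k})$. Given the clean points, $\xi_i$ is independent of $\mathcal T$ and of $\bar y_T$. So it is likely that
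\[
\|\widehat F(y_i)-F(x_i)\|_\infty\le C\delta\le h\qquad\text{for all }i\in I_3\cup I_4\cup I_5 .
\]
For such indices, \eqref{eq:bilip} gives
\begin{equation}\label{eq:close}
\|x_i-x_j\|\le h\ \Longrightarrow\ i,j\text{ are close}\ \Longrightarrow\ \|x_i-x_j\|\le5h/r .
\end{equation}
Thus $|\mathcal Y|\le CVh^{-d}$ and $\|x_i-x_{\pi(i)}\|\le Ch$.

\subsection{Finish the proof of Theorem \ref{thm:dist}}

Condition on all clean points and on the noise in $I_1,I_2,I_5$. Put $k_h=kh^d$. For $a\in\mathcal Y$ and $j\in I_3$, let $\chi_{aj}$ be the indicator that $j$ is close to $a$. It is a function of $\xi_j$ alone. Define $N_a=\sum_j\chi_{aj}$ and
\[
\zeta_a=\sum_{j\in I_3,\ \|x_j-x_a\|\le5h/r}\big(\chi_{aj}\xi_j-\E[\chi_{aj}\xi_j]\big).
\]
Since $|\ip u{\chi_{aj}\xi_j}|\le|\ip u{\xi_j}|$, each summand is $C\sigma$-sub-Gaussian and $\|\E[\chi_{aj}\xi_j]\|\le\sigma$. There are at most $Ck_h$ summands, so $\zeta_a$ is $C\sigma\sqrt{k_h}$-sub-Gaussian.

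Define $m_a$ by
\[
E_a:=Z_a-x_a=m_a+\zeta_a/N_a .
\]
On the event \eqref{eq:close} we have $N_a\asymp k_h$ and $\|m_a\|\le C(h+\sigma)\le Ch$. Define $E'_a,m_a',\zeta'_a,N_a'$ in the same way from $I_4$. The primed quantities are independent of the unprimed ones.

By \eqref{eq:cond},
\[
\sigma\sqrt{\frac{\log n}{k_h}}\le h,\qquad\frac{\sigma^2\sqrt{q\log n}}{k_h}\le\frac{h}{\sqrt k\,h^d}\le h^2 .
\]
Apply \eqref{eq:sg} with $t=C\log n$ to the inner products of $\zeta_a$ with $x_a-x_b$, $m'_b$ and $\zeta'_b$, and likewise with primes exchanged. It is likely that, for all $a,b\in\mathcal Y$,
\[
|\ip{E_a}{x_a-x_b}|+|\ip{E'_a}{x_a-x_b}|\le Ch\|x_a-x_b\|,\qquad|\ip{E_a}{E'_b}|\le Ch^2 .
\]
Hence
\[
\big|\ip{Z_a-Z_b}{Z'_a-Z'_b}-\|x_a-x_b\|^2\big|\le Ch\big(\|x_a-x_b\|+h\big).
\]
This gives $|\hat d_{ab}-\|x_a-x_b\||\le Ch$, and the error bound follows.

There are $O(V)$ rounds. Each costs $O(nq+K^2q+K^3)$ operations and makes $O(K)$ proposals. Testing one proposal costs $O(kq+Vq+n)$. The remaining steps cost $O(nqV+n|\mathcal Y|(V+q))$. Since $V\le n$ and $K\le Cn$, the total is polynomial. The same count proves Remark \ref{rem:cost}. \qed

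\section{Proof of Theorem \ref{thm:spec} -- spectral convergence}\label{app:spec}

We use \cite[Theorem 1, Lemmas 4.2 and 4.3]{BIK} in the following form. Let $(\Omega_a)$ be a partition of $M$, with $\Omega_a$ inside the geodesic ball of radius $\epsilon$ about $x_a$. Let $\varrho\le c$ and $\epsilon\le c\varrho$, and put $\nu_a=\vol(\Omega_a)$. Consider on $\ell^2(\nu)$ the form
\[
\mathcal E_\varrho(u)=\frac{d+2}{\omega_d\varrho^{d+2}}\sum_{d_M(x_a,x_b)<\varrho}\nu_a\nu_b\big(u(a)-u(b)\big)^2 .
\]
If $\varrho\lambda_j\le c$, its $j$th eigenvalue is $\big(1+O(\epsilon/\varrho+\varrho^2+\varrho\sqrt{\lambda_j})\big)\lambda_j$. Let $\mathsf Pf$ be the vector of cell averages of $f$, and $\mathsf P^*u=\sum_au(a)1_{\Omega_a}$. Then
\begin{equation}\label{eq:bik}
\|f-\mathsf P^*\mathsf Pf\|_2\le C\epsilon\|\nabla f\|_2,\qquad\mathcal E_\varrho(\mathsf Pf)\le\big(1+C\epsilon/\varrho+C\varrho^2\big)\|\nabla f\|_2^2 .
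\end{equation}
The constants depend on the dimension, the curvature bound and the injectivity radius, and not on the volume.

\subsection{Eigenvalues}

Split each cell of Lemma \ref{lem:sample}(iii) into pieces of equal mass, one for each point of $I_5$ in that cell. Each piece has mass $(1+O(h))/n$. Let $\Omega_a$ be the union of the pieces of the indices $i$ with $\pi(i)=a$. Then $\Omega_a$ is within $Ch$ of $x_a$, and $\mu(\Omega_a)=(1+O(h))n_a/n$.

By Theorem \ref{thm:dist} and \eqref{eq:geom},
\begin{equation}\label{eq:edges}
d_M(x_a,x_b)<\rho-Ch\ \Longrightarrow\ a\sim b\ \Longrightarrow\ d_M(x_a,x_b)<\rho+Ch .
\end{equation}
So $\bigcup_{b\sim a}\Omega_b$ lies between two geodesic balls about $x_a$ of radii $\rho\pm Ch$. Since $h=\rho^2$ and $\log p_X$ is Lipschitz,
\[
\frac1n\sum_{b\sim a}n_b=(1+O(\rho))\,p_X(x_a)\,\omega_d\rho^d,\qquad\text{and so}\qquad w_a=(1+O(\rho))\nu_a .
\]
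By \eqref{eq:edges}, the form $\widehat{\mathcal E}$ of $-\widehat\Delta$ satisfies
\[
(1-C\rho)\,\mathcal E_{\rho-Ch}\le\widehat{\mathcal E}\le(1+C\rho)\,\mathcal E_{\rho+Ch}.
\]
The eigenvalue bound follows from the min-max principle and the result quoted above.

\subsection{Eigenvectors}

Write $\varepsilon=\varepsilon_{J+1}$ and
\[
\alpha_i=\sum_{j\le J}\ip{\hat u_i}{\mathsf P\phi_j}_w^2,\qquad\Theta=\sum_{i>J}\alpha_i .
\]
Bessel's inequality gives $\alpha_i\le1+C\rho$. By \eqref{eq:bik} and the eigenvalue bound,
\[
\sum_i\alpha_i=(1+O(\varepsilon))J,\qquad\sum_i\hat\lambda_i\alpha_i=\sum_{j\le J}\widehat{\mathcal E}(\mathsf P\phi_j)\le\sum_{j\le J}\hat\lambda_j+C\varepsilon J\lambda_J .
\]
Therefore
\begin{align*}
(1+C\rho)\sum_{i\le J}(\hat\lambda_i-\hat\lambda_J)+(\hat\lambda_{J+1}-\hat\lambda_J)\Theta&\le\sum_i(\hat\lambda_i-\hat\lambda_J)\alpha_i\\
&\le\sum_{i\le J}(\hat\lambda_i-\hat\lambda_J)+C\varepsilon J\lambda_J .
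\end{align*}
Using $\Theta\le2J$ and the eigenvalue bound once more, we get $(\lambda_{J+1}-\lambda_J)\Theta\le C\varepsilon J\lambda_{J+1}$. Finally, \eqref{eq:bik} gives
\[
\sum_{j\le J}\dist_{L^2}(\phi_j,\widehat E_J)^2\le C\Theta+CJh^2\lambda_J ,
\]
and $h^2\lambda_J\le\varepsilon$. \qed

\section{Proof of Theorem \ref{thm:info} -- statistical limit}\label{app:info}

Let $\Gamma=Uf_V$ with $U$ Gaussian, and $x_i=\Gamma(t_i)$ with $t=(t_i)$ independent and uniform. Reveal the parameters of the clean samples and the columns of $U$ on which those samples depend. The set $\mathcal R$ of revealed column indices has at most $V/20$ elements. We condition on this information.

By \eqref{eq:curve}, there is $c_1\in(0,1)$ such that $u\mapsto\|f(u)-f(u')\|$ has derivative at least $c$ for $0<u-u'\le2c_1$. Let $\mathcal I$ be the set of $i\in I_5$ with $\dist(t_i,\mathcal R)\ge3$. Call $t$ \emph{typical} if:
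\begin{itemize}
\item $|\mathcal I|\ge n/2$;
\item every arc of length $c_1$ contains at least three $t_j$ with $j\in I_5$;
\item every unit arc contains at most $Cn/V$ of all the $t_j$.
\end{itemize}
Since $n\ge CV\log n$, the vector $t$ is typical with probability at least $0.9$. Fix a typical $t$. Let $\epsilon=c_2\min(1,\delta)$, with $c_2\le c_1$ small. Let $t^{(i)}$ be $t$ with $t_i$ replaced by $t_i+\epsilon$.

\smallskip\noindent\emph{The alternatives are separated.} Define the ideal distances $d^\circ_{ij}(t)=\frac12\|f(t_i)-f(t_j)\|$. For $i\ne i'$ in $\mathcal I$, choose $j\in I_5\setminus\{i,i'\}$ with $0\le t_i-t_j\le c_1$. Then $|d^\circ_{ij}(t^{(i)})-d^\circ_{ij}(t^{(i')})|\ge3c_3\epsilon$ for an absolute $c_3>0$. Say that the estimator \emph{fails} if it misses some ideal distance by more than $c_3\epsilon$. An estimator that does not fail identifies which $t^{(i)}$ generated the data.

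\smallskip\noindent\emph{The alternatives are hard to distinguish.} Let $i\in\mathcal I$. Neither $f(t_i)$ nor $f(t_i+\epsilon)$ involves a revealed column, so the revealed part of the signal is the same under $t$ and $t^{(i)}$. After we subtract it, the $q$ columns of the data matrix are independent with law $\mathcal N(0,\sigma^2I+G/(4q))$. Here $G$ is the Gram matrix of the unrevealed parts of the $f(t_j)$.

For covariances $\Sigma,\Sigma'\succeq\sigma^2I$, the Kullback--Leibler divergence between the centered Gaussians is at most
\[
\tfrac12\operatorname{tr}\big[(\Sigma^{-1}-\Sigma'^{-1})(\Sigma'-\Sigma)\big]\le\frac{\|\Sigma-\Sigma'\|_F^2}{2\sigma^4}.
\]
Passing from $t$ to $t^{(i)}$ changes $O(n/V)$ entries of $G$, each by $O(\epsilon)$. So the divergence between the two data laws is at most $C\epsilon^2n/(V\sigma^4q)$. Conditioning on $U$ and using convexity, it is also at most $C\epsilon^2/\sigma^2$. The smaller of the two bounds is at most $C\epsilon^2\delta^{-2}\log n\le\frac1{10}\log n$.

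By Fano's inequality, the failure probability under $t^{(i)}$, averaged over $i\in\mathcal I$, is at least $4/5$. For each fixed $i\in I_5$, the vector $t^{(i)}$ has the same law as $t$. Averaging over $i\in I_5$ and over $t$, the estimator fails with probability at least $0.9\cdot\frac12\cdot\frac45=0.36$.

With probability at least $0.99$, all entries of $4U^\top U-I$ are $O(\sqrt{\log n/q})$. If the constants in $q\ge C\log n$ and $\sigma^2q\ge C$ are large, such a $U$ is regular, and the true distances are within $c_3\epsilon/2$ of the ideal ones. Some $U$ of this kind has conditional failure probability at least $1/4$. \qed

\section{Proof of Theorem \ref{thm:ld} -- low-degree limit}\label{app:ld}

We use \cite[Theorem 2.2]{SchW}. Suppose one observes $\mathsf X+\mathsf Z$, where $\mathsf Z$ is standard Gaussian and independent of $(W,\mathsf X)$, and all moments are finite. Then every polynomial $Q$ of degree at most $D$ satisfies
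\begin{equation}\label{eq:schw}
\E(W-Q)^2\ge\Var W-\sum_{1\le|\alpha|\le D}\frac{\kappa_\alpha^2}{\alpha!}.
\end{equation}
Here the joint cumulants $\kappa_\alpha$ are given by the formal series
\[
\sum_\alpha\kappa_\alpha\frac{z^\alpha}{\alpha!}=\frac{\E[We^{\ip z{\mathsf X}}]}{\E e^{\ip z{\mathsf X}}} .
\]
As in \cite{EGV2}, we integrate out the Gaussian part of the signal first.

\begin{lemma}\label{lem:ld}
Let $t_1,\dots,t_m$ be independent points of a circle, with $\mathbb P(|t_i-u|<4)\le\omega\le1$ for all $i$ and $u$. Let $F$ be a vector-valued map with $\|F\|\le1$ and $\ip{F(u)}{F(u')}=0$ for $|u-u'|\ge4$. Let $U$ be an independent Gaussian matrix with $q$ rows, and let $y_i$ be $UF(t_i)$ plus independent $\mathcal N(0,\sigma^2I)$ noise. If
\[
\vartheta:=CD^6(1+m\omega^2)/(\sigma^4q)\le1/2,
\]
then $\E(W-Q)^2\ge\Var W-2\vartheta\omega^2$ for every local affinity $W$ and every $Q$ of degree at most $D$.
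\end{lemma}

\begin{proof}
Take $\mathsf X=(UF(t_i)/\sigma)_i$ and $z=(z_i)$ with $z_i\in\R^q$. Put $G_{ij}=\ip{F(t_i)}{F(t_j)}$ and $\nu=1/(8q\sigma^2)$. Then
\[
\E_Ue^{\ip z{\mathsf X}}=\exp\Big(\nu\sum_{i,j}G_{ij}\ip{z_i}{z_j}\Big).
\]
So the series above has only even terms, and its part of degree $2e$ is
\[
R_e=\frac{\nu^e}{e!}\sum_{i_1,j_1,\dots,i_e,j_e}\cum(W,G_{i_1j_1},\dots,G_{i_ej_e})\prod_{l=1}^e\ip{z_{i_l}}{z_{j_l}} .
\]
In the norm $\|\sum c_\alpha z^\alpha\|^2=\sum\alpha!\,c_\alpha^2$, the sum in \eqref{eq:schw} equals $\sum_{1\le e\le D/2}\|R_e\|^2$.

Attach to each term the multigraph with edges $\{1,2\}$ and $\{i_l,j_l\}$. By independence, the cumulant vanishes unless this graph is connected. In that case it has $v\le e$ vertices other than $1$ and $2$.

The expectation of a product of some of the factors $W,G_{i_lj_l}$ is at most $\omega^p$ in absolute value, where $p$ is the size of a spanning forest of their edges. To see this, integrate out the leaves of the forest one at a time. For any partition of the $e+1$ factors, the forests of the blocks together connect the graph, so they have at least $v+1$ edges. The moment--cumulant formula has total weight at most $(e+1)^{e+1}$. Hence
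\[
|\cum(W,G_{i_1j_1},\dots,G_{i_ej_e})|\le(e+1)^{e+1}\omega^{v+1}.
\]

Each product $\prod_l\ip{z_{i_l}}{z_{j_l}}$ has the form $\ip{\mathsf T}{z^{\otimes2e}}$ with $\|\mathsf T\|_F^2=q^e$. So its squared norm is at most $(2e)!\,q^e$. Terms with different vertex sets involve different monomials and are orthogonal. There are at most $m^v$ vertex sets for each $v$, and at most $(e+2)^{2e}$ terms for each vertex set. Thus
\[
\|R_e\|^2\le\sum_{v=0}^em^v\Big[\frac{\nu^e}{e!}(e+2)^{2e}(e+1)^{e+1}\omega^{v+1}\Big]^2(2e)!\,q^e\le\omega^2\vartheta^e .
\]
Summing over $e\ge1$ proves the lemma.
\end{proof}

For (a), take $\Gamma=Uf_V$ and apply the lemma with $m=5n$ and $\omega=8/V$.

For (b), we build a curve that enters and leaves its unknown part at points that linear functionals cannot single out. Choose an integer $a\equiv10\pmod{20}$ with $A/2\le a\le A-8$, and let $\mathcal J=[0,a)$. Let $f^{\rm in}$ consist of the coordinates $2,\dots,a-2$ of $f_V$, and $f^{\rm out}$ of the coordinates $a+2,\dots,V-2$. Then $f^{\rm in}$ vanishes outside $\mathcal J$, and $f^{\rm out}$ vanishes on $\mathcal J$. The six omitted coordinates vanish outside the two \emph{gates} $(-3,3)$ and $(a-3,a+3)$.

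Let $\chi$ be smooth with values in $[0,1]$ and bounded first and second derivatives. Let it equal $0$ on $[-3,a+3]$ and $1$ outside $[-4,a+4]$. Define
\[
\Gamma(t)=\big(Uf^{\rm in}(t),\ \tfrac12f^{\rm out}(t),\ \tfrac12f_{20}(t),\ \tfrac12\chi(t)\big)\in\R^q ,
\]
where $U$ is Gaussian and fills the remaining $q'\ge q/2$ coordinates.

Suppose $U$ is regular. Then $\Gamma$ lies in the unit ball, and its first two derivatives are bounded. We check the lower bound in \eqref{eq:curve}. The third component gives it unless $|t-t'|\ge19$ and $t-t'$ is within $1$ of $20\Z$. In that case $t$ and $t'$ cannot both lie in gates, because $a\equiv10\pmod{20}$. So $(f^{\rm in},f^{\rm out})$ has norm one at one of the two points, and its values there have disjoint supports. This gives $\|\Gamma(t)-\Gamma(t')\|\ge c$.

Next we check the depth. For $t\in[-3,a+3]$, take $v$ to be minus the last coordinate vector. The halfspace contains only parameters in $[-4,a+4]$, so its mass is at most $A/V$. For other $t$, take $v=(0,f^{\rm out}(t),0,0)$, which gives mass at most $8/V$.

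Let $\mathcal G$ consist of the set of $i$ with $t_i\in\mathcal J$, all residues $t_i\bmod20$, the last $q-q'$ coordinates of all $y_i$, and the pairs $(t_i,y_i)$ with $t_i\notin\mathcal J$. It is independent of $U$. On $\mathcal J$, the last three components of $\Gamma(t)$ depend only on $t\bmod20$. So, given $\mathcal G$, the $t_i\in\mathcal J$ are independent, and each is uniform on at least $\lfloor a/20\rfloor$ points spaced $20$ apart. Apply Lemma \ref{lem:ld} conditionally to the first $q'$ coordinates of these samples, with $F=f^{\rm in}$, $\omega=80/A$ and $m\le10nA/V$. \qed

\section{Proof of Theorem \ref{thm:sq} -- colored noise}\label{app:sq}

We follow the hidden subspace method of \cite{DKS,DKPZ}, with a curve as the moment-matching distribution. Put $p=\lceil\log^{3/2}q\rceil$ and $D=\lfloor\log q/(4\log p)\rfloor$. The construction is carried out for both $N=q$ and $N=2q$.

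\subsection{A curve with Gaussian moments}

Let $U$ be a Gaussian $p\times N$ matrix and $g(t)=2\sqrt p\,Uf_N(t)$. Each $g(t)$ is standard Gaussian in $\R^p$, and $g(t),g(t')$ are independent for $|t-t'|\ge4$. Let $\Phi(x)$ be the vector of orthonormal Hermite polynomials of degree at most $D$. Let $e_0$ be the coordinate vector of the constant polynomial. Mehler's formula with parameter $1/p$ gives
\[
\|\Phi(x)\|^2\le p^D(1-p^{-2})^{-p/2}e^{\|x\|^2/(p+1)}\le2N^{1/4}e^{\|x\|^2/p}.
\]
So the matrix $\Sigma=\frac1N\int_0^N\Phi(g(t))\Phi(g(t))^\top dt$ satisfies
\[
\E\|\Sigma-I\|_F^2\le\frac8N\,\E\|\Phi(g(0))\|^4\le CN^{-1/2}.
\]
Fix a regular $U$ with $\|\Sigma-I\|\le CN^{-1/4}$. Then $\|g(t)\|^2\le2p$, and so $\|\Phi(g(t))\|\le CN^{1/8}$.

Define $\varrho(t)=\Phi(g(t))^\top\Sigma^{-1}e_0$. We have $|\varrho-1|\le CN^{-1/8}$. Since $\|\partial_i\Phi\|\le\sqrt D\|\Phi\|$ and $\|g'\|_1\le Cp$, also $|\varrho'|\le Cp\sqrt DN^{-1/8}\le1$. By construction,
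\[
\frac1N\int_0^N\varrho(t)\Phi(g(t))\,dt=e_0 .
\]
So $\varrho/N$ is a probability density. If $t$ has this density, then $g(t)$ has the moments of $\mathcal N(0,I_p)$ up to degree $D$.

For an isometry $O:\R^p\to\R^q$, let $x=OUf_N(t)$. By Appendix \ref{app:curves}, this is a curve of depth $12$ with $V=q$, and its log-density is Lipschitz. Let the noise be $\mathcal N(0,\sigma^2(I-\frac12OO^\top))$.

For $n=q^2$ we have $\delta=O(\log^{-1/4}q)$ and $\lambda_2=O(1)$. Part (a) follows from Theorem \ref{thm:spec} with $h=C\log^{-1/4}q$.

\subsection{The query bound}

Since $\sigma^2=1/(2p)$, the vector $O^\top y/\sigma$ has the law of $(g(t)+\tilde g)/\sqrt2$, with $\tilde g$ an independent standard Gaussian. The rest of $y/\sigma$ is an independent standard Gaussian. So $y/\sigma$ has density $1+\Psi(O^\top\cdot)$ with respect to $\mathcal N(0,I_q)$, where $\Psi$ is orthogonal to all polynomials of degree at most $D$.

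The density of $\mathcal N(m,I_p/2)$ with respect to $\mathcal N(0,I_p)$ is at most $2^{p/2}e^{\|m\|^2}$. Hence $\|\Psi\|_2^2\le e^{Cp}$.

Two independent uniformly random isometries satisfy $\|O^\top O'\|\le q^{-1/4}$, except with probability $e^{Cp-c\sqrt q}$. So we can fix $\lceil\exp(q^{1/3})\rceil$ isometries $O_i$ with this property for every pair. They define the family. Put $\Psi_i=\Psi(O_i^\top\cdot)$. On Hermite polynomials of degree $e$, the correlation operator between $O_i^\top z$ and $O_j^\top z$ is $(O_i^\top O_j)^{\otimes e}$. Since $p=o(D\log q)$, for $i\ne j$ we get
\[
|\ip{\Psi_i}{\Psi_j}|\le q^{-(D+1)/4}e^{Cp}\le q^{-D/5}.
\]

Let $\alpha^2=2q^{-D/5}$. For a query $\varphi$, written as a function of $y/\sigma$, let $b$ be the number of $i$ with $|\ip\varphi{\Psi_i}|>\alpha$. Summing these $\Psi_i$ with suitable signs and applying the Cauchy--Schwarz inequality gives
\[
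\alpha^2b^2\le be^{Cp}+b^2q^{-D/5}.
\]
So $b\le e^{Cp}q^{D/5}\le\exp(\log^2q)$.

Now answer every query with its expectation under $\mathcal N(0,\sigma^2I_q)$. For any run with at most $\exp(q^{1/4})$ queries, these answers are within $\alpha$ of the truth for all but a fraction $o(1)$ of the $O_i$. This holds for both values of $N$, and the output does not depend on $N$.

The length of the curve is within one percent of $\frac N2\int_0^1\|f'\|$, and $\lambda_2=(2\pi/\text{length})^2$. So the two values of $\lambda_2$ differ by a factor greater than $3$, and no output is within a factor $3/2$ of both. The success probability, averaged over the family, is at most $\frac12+o(1)$. Since $\alpha\le q^{-c\log q/\log\log q}$, this proves (b). \qed

\end{document}
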